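\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dimension-free extensions of the centerpoint\\ and Hadwiger--Debrunner theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Helly's theorem, for every probability measure on $\R^d$ one point meets all convex sets of measure greater than $1-1/(d+1)$. We show that boundedly many points improve this by any constant factor, in all dimensions at once: if $1\le C\le(d+1)/2$, then the convex sets of measure at least $1-C/(d+1)$ can be pierced by $2^{O(C^{11})}$ points. In the worst case, $2^{\Omega(\sqrt C)}$ points are necessary. The proof uses radial isotropic position to show that the shallow halfspaces through a suitable center fall into $O_C(d)$ small clusters. As an application, we extend the Hadwiger--Debrunner equality $\HD_d(p,q)=p-q+1$ from its classical range $p-q+1<p/d$ to the range $p-q\le Cp/d$, for every constant $C$ and all large $d$, already for $p$ of order $d^2\log d$. Finally, we show that the equality fails when $C$ is of order $\log^2p$.
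\end{abstract}

\section{Introduction}\label{sec:introduction}

A set of points \textit{pierces} a family of sets if it meets each of them. Helly's theorem~\cite{helly} says that one point pierces a finite family of convex sets in $\R^d$ whenever every $d+1$ or fewer members have a common point. Although the number $d+1$ is optimal, statements of this kind often hide stronger conclusions. A recent example is the dimensional colorful Helly theorem of Rao~\cite{rao}. We ask what is gained when one point is replaced by a number of points that does not depend on $d$.

All measures in this paper are finitely supported, and $d\ge1$. A \textit{weak $\varepsilon$-net} for a probability measure $\mu$ on $\R^d$ is a set that pierces all convex sets $K$ with $\mu(K)\ge\varepsilon$. Let $w_d(\varepsilon)$ be the least integer $k$ such that every probability measure on $\R^d$ has a weak $\varepsilon$-net with at most $k$ points. The case $k=1$ is a consequence of Helly's theorem due to Rado~\cite{rado}.

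\begin{theorem}[centerpoint theorem]\label{thm:centerpoint}
For every probability measure on $\R^d$, some point lies in all convex sets of measure greater than $1-1/(d+1)$.
\end{theorem}

Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{abfk} proved that $w_d(\varepsilon)$ is always finite. Their greedy argument, with Gromov's constant $1/(d+1)!$ in the first selection lemma~\cite{gromov}, gives the following bound.

\begin{theorem}[weak $\varepsilon$-net theorem]\label{thm:abfk}
For $0<\varepsilon\le1$, we have $w_d(\varepsilon)\le(d+1)!\,\varepsilon^{-(d+1)}$.
\end{theorem}

For fixed $d$ and small $\varepsilon$, see Rubin~\cite{rubin} for better upper bounds and Bhore, Browne and Zheng~\cite{bbz} for lower bounds. The dependence on $d$ cannot be removed in general: Matou\v sek~\cite{matousek-lower} showed that $w_d(1/50)\ge2^{\Omega(\sqrt d)}$.

Nets with few points were studied by Aronov et al.~\cite{aronov} in the plane and by Mustafa and Ray~\cite{mustafa-ray} in every dimension. The recursion of Mustafa and Ray turns a threshold $\varepsilon$ into $d\varepsilon/(1+d\varepsilon)$ at the price of one more point. Iterating this step never gives a threshold below $1-1/d$, which is asymptotically the bound of Theorem~\ref{thm:centerpoint}. Our main result shows that boundedly many points gain an arbitrary constant factor.

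\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that, for every $C\ge1$ and every $d$ with $d+1\ge2C$,
\[
w_d\Bigl(1-\frac{C}{d+1}\Bigr)\le2^{\kappa C^{11}}.
\]
If $d\ge\kappa C^{10}$, then the right-hand side can be replaced by $(2C)^{\kappa C^3}$.
\end{theorem}

The next theorem shows that $1/d$ is exactly the scale at which a dimension-free bound exists, and that the bound has to be exponential in a power of $C$.

\begin{theorem}\label{thm:lower}
If $\ell\ge0$ is an integer and $\ell^2+\ell+2\le d$, then
\[
w_d\Bigl(1-\frac{\ell^2+\ell+2}{d+1}\Bigr)>2^\ell.
\]
\end{theorem}

Thus $\log w_d(1-C/(d+1))=C^{\Theta(1)}$ for large $C$, uniformly in $d\ge2C-1$. We do not determine the power of $C$.

Section~\ref{sec:HD} states the consequences for the $(p,q)$-problem, and Section~\ref{sec:prelim} recalls two tools. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the extension of the Hadwiger--Debrunner theorem in Section~\ref{sec:HD-proof}. Section~\ref{sec:sharpness} contains the construction behind both negative results.

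\section{Extensions of the Hadwiger--Debrunner theorem}\label{sec:HD}

\subsection{Background}

From now on, a \textit{family} is a finite indexed family of nonempty compact convex sets in $\R^d$. We write $\tau(\cF)$ for the least number of points that pierce $\cF$. A family with at least $p$ members has the \textit{$(p,q)$-property} if among any $p$ of its members some $q$ have a common point. For $p\ge q\ge d+1$, let $\HD_d(p,q)$ be the supremum of $\tau(\cF)$ over all such families. It is at least $p-q+1$, and Alon and Kleitman~\cite{alon-kleitman} proved that it is finite. Helly's theorem is the case $p=q=d+1$.

\subsection{Previous extensions}

\begin{theorem}[Hadwiger and Debrunner~\cite{hadwiger-debrunner}]\label{thm:HD-classical}
If $p\ge q\ge d+1$ and $p-q+1<p/d$, then $\HD_d(p,q)=p-q+1$.
\end{theorem}

Much more is known when $d$ is fixed and $p$ is sufficiently large. Keller, Smorodinsky and Tardos~\cite{kst} proved that $\HD_d(p,q)\le p-q+2$ for $q\ge p^{1-1/d+\eta}$ and $p\ge p_0(d,\eta)$. Keller~\cite{keller} recently obtained the exact value $p-q+1$ in a range of the same form. Theorem~\ref{thm:HD-sharp} below shows that every such statement requires $p_0\ge2^{\Omega(\sqrt d)}$. These results therefore do not apply when $p$ is polynomial in $d$.

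\subsection{Our contribution}

\begin{theorem}\label{thm:HD}
There is an absolute constant $\kappa'$ with the following property. Let $C\ge1$, $d\ge\kappa'C$, and
\[
p\ge\max\bigl\{\kappa'd^2\ln d,\ 2^{\kappa'C^{11}}\bigr\}.
\]
If $0\le p-q\le Cp/d$, then $\HD_d(p,q)=p-q+1$.
\end{theorem}

\begin{theorem}\label{thm:HD-sharp}
Let $p\ge q\ge d+1$ and $\ell=\lceil\log_2p\rceil$. If $p-q\ge(\ell^2+\ell+2)\,p/(d+1)$, then $\HD_d(p,q)>p$.
\end{theorem}

Together, the two theorems locate the end of the Hadwiger--Debrunner range up to the power of a logarithm. For large $d$ and $\kappa'd^2\ln d\le p\le2^{\sqrt d/2}$, the least value of $p-q$ for which $\HD_d(p,q)\ne p-q+1$ is
\[
\frac pd\,(\log p)^{\Theta(1)}.
\]
Our method does not improve Theorem~\ref{thm:HD-classical} for $p=o(d^2\log d)$. It uses the linear structure of $\R^d$, and we do not know whether Theorems~\ref{thm:main} and~\ref{thm:HD} have analogues for $d$-Leray complexes.

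\section{Preliminaries and auxiliary properties}\label{sec:prelim}

\subsection{Radial isotropic position}

Put $D=d+1$. We use the Forster decomposition, which goes back to Forster~\cite{forster} and to Diakonikolas, Kane and Tzamos~\cite{dkt}, in the following weighted form.

\begin{lemma}[Lemma~12 in~\cite{dutta}]\label{lem:forster}
Let $v_1,\dots,v_n\in\R^D$ be nonzero, let $\omega_1,\dots,\omega_n>0$, and let $0<\xi<1$. There are a subspace $V$ of dimension $r\ge1$ and a linear isomorphism $A\colon V\to\R^r$ such that, with $J=\{i:v_i\in V\}$, $\Omega=\sum_{i\in J}\omega_i$ and $u_i=Av_i/\|Av_i\|$,
\[
\Omega\ge\frac rD\sum_{i=1}^n\omega_i
\qquad\text{and}\qquad
\frac1\Omega\sum_{i\in J}\omega_iu_iu_i^{\top}\succeq\frac{1-\xi}{r}\,I_r.
\]
\end{lemma}

Cherapanamjeri~\cite{cherapanamjeri} connected this position with centerpoints. The point $c$ in the next lemma is the approximate centerpoint of Dutta and Dutta~\cite{dutta}, and the lemma restates their argument. For weights $w_x$ and a set $W$, we write $w(W)=\sum_{x\in W}w_x$.

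\begin{lemma}\label{lem:center}
Let $\nu$ be a nonzero measure on $\R^d$. There are a point $c\in\R^d$, a set $J\subseteq\supp\nu$, an integer $r\ge1$, a number $\lambda\ge\nu(\R^d)/D$, and unit vectors $u_x\in\R^r$, $x\in J$, such that the weights $w_x=\nu(\{x\})/\lambda$ have the following properties.
\begin{enumerate}
\item[\textup{(i)}] We have $w(J)=r$ and $\sum_{x\in J}w_xu_xu_x^\top\preceq2I_r$.
\item[\textup{(ii)}] If $f$ is an affine function with $f(c)=0$ that does not vanish identically on $J$, then $W=\{x\in J:f(x)>0\}$ satisfies $\bigl\|\sum_{x\in W}w_xu_x\bigr\|\ge1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:forster} to the vectors $v_x=(x,1)$, $x\in\supp\nu$, with weights $\nu(\{x\})$ and $\xi=1/(2D)$. Put $\lambda=\Omega/r$. The matrix $\sum_{x\in J}w_xu_xu_x^\top$ has trace $w(J)=r$, and its eigenvalues are at least $1-\xi\ge1/2$. Hence they are at most $r-(r-1)(1-\xi)\le2$. This proves~(i).

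Put $\rho_x=\|Av_x\|$, and let $c$ be the mean of the points $x\in J$ with weights proportional to $w_x/\rho_x$. An affine function $f$ of $x$ is a linear function of $v_x$. So there is $y\in\R^r$ with $\ip y{u_x}=f(x)/\rho_x$ for all $x\in J$. In the situation of~(ii) we have $y\ne0$, and we scale $f$ so that $\|y\|=1$. Since $f(c)=0$, we have $\sum_{x\in J}w_x\ip y{u_x}=0$. Therefore,
\[
\sum_{x\in W}w_x\ip y{u_x}
=\frac12\sum_{x\in J}w_x|\ip y{u_x}|
\ge\frac12\sum_{x\in J}w_x\ip y{u_x}^2\ge\frac14. \qedhere
\]
\end{proof}

\subsection{Lexicographic minima}

If $\cT$ is a nonempty family with $\bigcap\cT\ne\varnothing$, let $x(\cT)$ be the lexicographically smallest point of $\bigcap\cT$. The next lemma is a standard consequence of Helly's theorem; see Lemma~8.1.2 in~\cite{matousek-book}.

\begin{lemma}\label{lem:lex}
Every such family $\cT$ has a nonempty subfamily $\cB$ with $|\cB|\le d$ and $x(\cB)=x(\cT)$.
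\end{lemma}

The \textit{deficiency} of a family $\cS$ is
\[
\df(\cS)=\min_{x\in\R^d}|\{K\in\cS:x\notin K\}|.
\]
It does not decrease when members are added. Hence, in a family with the $(p,q)$-property, every subfamily with at most $p$ members has deficiency at most $p-q$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that a convex set of measure at least $1-C/D$ misses the center $c$ from Lemma~\ref{lem:center}. Then its complement contains a halfspace through $c$ of measure at most $C/D$. We show that there is a bounded list of small sets such that every such halfspace has mass $\Omega_C(1/D)$ in one of them. We guess this set, delete it, and compute a new center. After boundedly many rounds, the complement is exhausted.

\subsection{Auxiliary lemmas}

Fix $C\ge1$, and set
\[
L=2C,\qquad
\eta=\frac1{128L^2},\qquad
T=\Bigl\lfloor\frac{16C}{\eta}\Bigr\rfloor+1,\qquad
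b=\frac{32T}{\eta^{4}}+2,\qquad
D_0=\frac{16CT}{\eta^{3}}.
\]
Thus $T=O(C^3)$, $b=O(C^{11})$ and $D_0=O(C^{10})$.

The first lemma produces the clusters. What matters is that their number is linear in $r$, while their weights do not depend on $r$.

\begin{lemma}\label{lem:clusters}
Let $u_x\in\R^r$, $x\in J$, be finitely many unit vectors with weights $w_x>0$ that satisfy Lemma~\ref{lem:center}\textup{(i)}. Call $W\subseteq J$ a \emph{bunch} if $w(W)\le L$ and $a_W=\sum_{x\in W}w_xu_x$ has norm at least $1/4$. Then there are sets $N_1,\dots,N_m\subseteq J$ such that
\[
m\le8r/\eta,\qquad w(N_j)\le\eta^{-3}\quad\text{for all }j,
\]
and every bunch $W$ satisfies $w(W\cap N_j)\ge\eta/8$ for some $j$.
\end{lemma}

\begin{proof}
For a bunch $W$, a unit vector $e$, and $t>0$, we have
\begin{equation}\label{eq:threshold}
\ip{a_W}{e}\le w\bigl(\{x\in W:\ip{u_x}{e}\ge t\}\bigr)+tL.
\end{equation}
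Among the directions $a_W/\|a_W\|$ of the bunches, choose an inclusion-maximal set $e_1,\dots,e_m$ with $\ip{e_i}{e_j}<\eta$ for all $i\ne j$.

To bound $m$, put $E_j=\{x\in J:\ip{u_x}{e_j}\ge1/(8L)\}$. Applying~\eqref{eq:threshold} to a bunch with direction $e_j$ gives $w(E_j)\ge1/8$. Suppose that a point $x$ lies in exactly $s\ge1$ of the sets $E_j$, and let $v$ be the sum of the corresponding vectors $e_j$. Then
\[
2\eta s^2=\Bigl(\frac{s}{8L}\Bigr)^2\le\ip{u_x}{v}^2\le\|v\|^2\le s+\eta s^2,
\]
so $s\le1/\eta$. Consequently, $m/8\le\sum_jw(E_j)\le w(J)/\eta=r/\eta$.

Now define the larger sets
\[
N_j=\{x\in J:\ip{u_x}{e_j}\ge\eta/(8L)\}.
\]
Since $\sum_xw_x\ip{u_x}{e_j}^2\le2$, we have $w(N_j)\le128L^2/\eta^2=\eta^{-3}$. If $W$ is a bunch, then maximality gives an index $j$ with $\ip{a_W}{e_j}\ge\eta\|a_W\|\ge\eta/4$. By~\eqref{eq:threshold}, $w(W\cap N_j)\ge\eta/4-\eta/8=\eta/8$.
\end{proof}

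The second lemma packs the clusters into boundedly many blocks.

\begin{lemma}\label{lem:step}
Let $D\ge D_0$, and let $\nu$ be a measure on $\R^d$ with $1/2\le\nu(\R^d)\le1$. There are a point $c$ and at most $b$ subsets of $\supp\nu$, called \emph{blocks}, each of measure at most $1/(2T)$, with the following property. If $K$ is convex, $\nu(\R^d\setminus K)\le C/D$ and $c\notin K$, then some block $B$ satisfies
\[
\nu(B\setminus K)\ge\frac{\eta}{16D}.
\]
\end{lemma}

\begin{proof}
Take $c,J,r,\lambda,u_x,w_x$ from Lemma~\ref{lem:center}, so that $\lambda\ge1/(2D)$ and $r\lambda=\nu(J)\le1$. Take $N_1,\dots,N_m$ from Lemma~\ref{lem:clusters}. We define blocks of two kinds.

If $\nu(J)\le1/(2T)$, then $J$ is a block.

If $\lambda\le4C/D$, then
\[
\nu(N_j)\le\frac{4C}{D\eta^3}\le\frac1{4T}\quad\text{for all }j,
\qquad
\sum_{j=1}^m\nu(N_j)\le\frac{8r\lambda}{\eta^4}\le\frac8{\eta^4}.
\]
In this case, divide $N_1,\dots,N_m$ into consecutive groups, closing a group as soon as the sum of the measures of its members exceeds $1/(4T)$. There are at most $32T\eta^{-4}+1$ groups. The union of each group has measure at most $1/(2T)$, and we make it a block. Altogether there are at most $b$ blocks.

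Let $K$ be as in the statement. The polytope $\conv(K\cap\supp\nu)$ is nonempty and does not contain $c$. Hence there is an affine function $f$ that vanishes at $c$ and is negative on $K\cap\supp\nu$.

Suppose first that $f$ vanishes on $J$. Then $J\cap K=\varnothing$, so $\nu(J)\le C/D\le1/(2T)$. Thus $J$ is a block, and $\nu(J\setminus K)=r\lambda\ge1/(2D)$.

Otherwise, let $W=\{x\in J:f(x)>0\}$. This set is disjoint from $K$, so $w(W)\le C/(D\lambda)\le L$. By Lemma~\ref{lem:center}(ii), $W$ is a bunch. In particular, $w(W)\ge1/4$, which gives $\lambda\le4\nu(W)\le4C/D$. Therefore the blocks of the second kind have been defined. Choose $j$ with $w(W\cap N_j)\ge\eta/8$, and let $B$ be a block containing $N_j$. Then
\[
\nu(B\setminus K)\ge\nu(W\cap N_j)\ge\frac{\lambda\eta}{8}\ge\frac{\eta}{16D}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
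Let $\mu$ be a probability measure on $\R^d$, and suppose first that $D\ge D_0$. We build a rooted tree of depth at most $T$ whose nodes carry measures. The root carries $\mu$. If a node of depth $i<T$ carries $\nu$, apply Lemma~\ref{lem:step} to $\nu$ and record the point $c$. For every block $B$, add a child that carries the restriction of $\nu$ to $\R^d\setminus B$. The lemma applies because a measure at depth $i$ has total mass at least $1-i/(2T)\ge1/2$. The number of recorded points is at most
\[
1+b+\dots+b^{T-1}\le b^T=(2C)^{O(C^3)}.
\]

Suppose that a convex set $K$ with $\mu(\R^d\setminus K)\le C/D$ contains no recorded point. Start at the root and repeatedly pass to the child given by Lemma~\ref{lem:step}. Each step decreases the measure of $\R^d\setminus K$ by at least $\eta/(16D)$. After $T$ steps, the total decrease is at least $T\eta/(16D)>C/D$, which is impossible. Hence the recorded points form a weak $(1-C/D)$-net.

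If $2C\le D<D_0$, then Theorem~\ref{thm:abfk} gives
\[
w_d(1-C/D)\le w_d(1/2)\le D!\,2^D\le2^{O(C^{11})}.
\]
The two cases together prove both assertions.
\end{proof}

\section{Proof of Theorem~\ref{thm:HD}}\label{sec:HD-proof}

As in~\cite{kst}, we separate a small exceptional subfamily and pierce the remaining sets by a weak net. Theorem~\ref{thm:main} makes this net so small that a counterexample would contain almost $p-q$ pairwise disjoint members. We then treat such families directly.

\subsection{Auxiliary lemmas}

The first two lemmas combine the minimax theorem, as in~\cite{alon-kleitman}, with random sampling in the style of Clarkson~\cite{clarkson}. The minimax theorem applies because the points of $\R^d$ have only finitely many patterns of membership in a family.

\begin{lemma}\label{lem:measure}
Let $\cF$ have the $(p,q)$-property, where $p\ge8$ and $p-q\le Cp/d$ with $C\ge1$. Suppose that $p^de^{-p/(4d)}<1/4$. Then there is a probability measure $\mu$ on $\R^d$ such that fewer than $p/4$ members $K\in\cF$ have $\mu(K)<1-16C/d$.
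\end{lemma}

\begin{proof}
Put $m=\lfloor p/4\rfloor\ge p/8$ and $\gamma=16C/d$. Let $Q$ be the polytope of vectors $\alpha\in[0,1]^{\cF}$ with coordinate sum $m$. We claim that for every $\alpha\in Q$ there is a point $x$ with
\begin{equation}\label{eq:missed}
\sum_{K\not\ni x}\alpha_K\le\gamma m.
\end{equation}

Suppose that this fails for some $\alpha$. Form a random subfamily $\cS$ by including each $K$ independently with probability $\alpha_K$. For each subfamily $\cB$ with $1\le|\cB|\le d$ and $\bigcap\cB\ne\varnothing$, consider the event that $\cB\subseteq\cS$ and at most $\gamma m/2$ members of $\cS$ miss $x(\cB)$. The sets missing $x(\cB)$ do not belong to $\cB$, and the expected number of them in $\cS$ exceeds $\gamma m$. By independence and the Chernoff bound, the event has probability at most $e^{-\gamma m/8}\prod_{K\in\cB}\alpha_K$. These probabilities add up to at most
\[
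e^{-\gamma m/8}\sum_{i=1}^dm^i\le p^de^{-p/(4d)}<\frac14.
\]
Also, $\Pr(|\cS|>p)\le1/4$ and $\Pr(\cS=\varnothing)\le e^{-m}<1/4$. So there is an outcome with $1\le|\cS|\le p$ in which none of the events occurs. Applying Lemma~\ref{lem:lex} to a largest subfamily of $\cS$ with a common point, we obtain
\[
\df(\cS)>\gamma m/2\ge Cp/d\ge p-q.
\]
This contradiction proves the claim.

By~\eqref{eq:missed} and the minimax theorem, there is a probability measure $\mu$ such that
\[
\sum_{K\in\cF}\alpha_K\,\mu(\R^d\setminus K)\le\gamma m\qquad\text{for all }\alpha\in Q.
\]
Taking for $\alpha$ the indicator vector of $m$ members shows that fewer than $m$ members have $\mu(\R^d\setminus K)>\gamma$.
\end{proof}

In the next two lemmas, $k\ge0$ and $n$ are integers such that
\begin{equation}\label{eq:n}
n\ge\max\{k+1,d\}
\qquad\text{and}\qquad
(k+1)(n+1)^de^{-(n-d)/(d+1)}<1.
\end{equation}

\begin{lemma}\label{lem:transversal}
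Let $A_1,\dots,A_{k+1}$ be pairwise disjoint nonempty compact convex sets with union $U$, and let $\cR$ be a family. Suppose that every $n$ or fewer members of $\cR$ have a common point in $U$. Then there are points $z_i\in A_i$ such that $\{z_1,\dots,z_{k+1}\}$ pierces $\cR$.
\end{lemma}

\begin{proof}
Suppose not, and let $\mu$ be a probability measure on $U$. If $\mu(A_i)>0$, let $z_i\in A_i$ be the point given by Theorem~\ref{thm:centerpoint} for $\mu$ conditioned on $A_i$. Otherwise choose $z_i\in A_i$ arbitrarily. Some $K\in\cR$ misses all the points $z_i$. Then $\mu(A_i\setminus K)\ge\mu(A_i)/(d+1)$ for all $i$, and so $\mu(U\setminus K)\ge1/(d+1)$. By the minimax theorem, there is a random member of $\cR$ that misses each point of $U$ with probability at least $1/(d+1)$.

Let $K_1,\dots,K_n$ be independent copies of this member. By assumption, they have a common point in some $A_i$. By Lemma~\ref{lem:lex}, there is a set $I\subseteq\{1,\dots,n\}$ with $|I|\le d$ such that the lexicographically smallest point of $A_i\cap\bigcap_{t\in I}K_t$ lies in all of $K_1,\dots,K_n$. For fixed $i$ and $I$, this has probability at most $e^{-(n-d)/(d+1)}$. There are at most $(k+1)(n+1)^d$ choices of $i$ and $I$, which contradicts~\eqref{eq:n}.
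\end{proof}

The following lemma combines Lemma~\ref{lem:transversal} with the induction step of Hadwiger and Debrunner.

\begin{lemma}\label{lem:disjoint}
Let $0\le j\le k$, and let $\cF=\cA\sqcup\cR$ be a family in which $\cA$ consists of $k+1-j$ pairwise disjoint sets. Suppose that $\df(\cA\cup\cT)\le k$ for every $\cT\subseteq\cR$ with $|\cT|\le n+jd$. Then $\tau(\cF)\le k+1$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then every point misses at least $k$ members of $\cA$. A point that misses at most $k$ members of $\cA\cup\cT$ therefore lies in one member of $\cA$ and in all members of $\cT$. So Lemma~\ref{lem:transversal} applies.

Let $j\ge1$. We may assume that $\cR\ne\varnothing$. Let $x$ be the lexicographically largest of the points $x(\cT)$, where $\cT$ ranges over the nonempty subfamilies of $\cR$ with a common point. By Lemma~\ref{lem:lex}, $x=x(\cB)$ for some $\cB\subseteq\cR$ with $|\cB|\le d$. Put $\cR'=\{K\in\cR:x\notin K\}$. Every $K\in\cR'$ is disjoint from $\bigcap\cB$, since otherwise $x(\cB\cup\{K\})$ would be larger than $x$.

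\smallskip
\noindent\emph{Case 1: $|\cR'|\le j$.}
If $k$ points pierce $\cA\cup\cR'$, then together with $x$ they pierce $\cF$. Otherwise $\cA\cup\cR'$ consists of exactly $k+1$ pairwise disjoint sets. Since $n+j\le n+jd$, the case $j=0$ applies with $\cA\cup\cR'$ in place of $\cA$.

\smallskip
\noindent\emph{Case 2: $|\cR'|>j$.}
We claim that $\df(\cA\cup\cT)\le k-1$ for every $\cT\subseteq\cR'$ with $|\cT|\le n+(j-1)d$. Since $n\ge j+1$, we may enlarge $\cT$ and assume that $|\cT|\ge j+1$. Some point $z$ misses at most $k$ members of $\cA\cup\cT\cup\cB$. If $z\in\bigcap\cB$, then $z$ misses all members of $\cT$ and at least $k-j$ members of $\cA$, which makes at least $k+1$ members. Hence $z$ misses a member of $\cB$, and the claim follows.

Condition~\eqref{eq:n} remains true when $k$ is replaced by $k-1$. The induction hypothesis for $(k-1,j-1)$ gives $\tau(\cA\cup\cR')\le k$, and $x$ pierces the remaining sets.
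\end{proof}

\subsection{Proof of Theorem~\ref{thm:HD}}

\begin{proof}[Proof of Theorem~\ref{thm:HD}]
Put $k=p-q$, $n=\lfloor p/2\rfloor$, and $k_0=w_d(1-32C/(d+1))$. We first record the numerical consequences of taking $\kappa'$ large. Since $\kappa'd^2\ln d\le d^4$ and $t/\ln t$ increases for $t\ge3$, we have
\[
p\ge\tfrac14\kappa'd^2\ln p.
\]
Also $k\le p/\kappa'$, and Theorem~\ref{thm:main} gives $k_0\le2^{\kappa(32C)^{11}}\le\sqrt p$. It follows that $q\ge d+1$, that the numerical hypotheses of Lemma~\ref{lem:measure} and condition~\eqref{eq:n} hold, and that
\begin{equation}\label{eq:budget}
(k+1)+n+2k_0d\le p.
\end{equation}

Suppose that a family $\cF$ with the $(p,q)$-property has $\tau(\cF)\ge k+2$. By Lemma~\ref{lem:measure} and the inequality $16C/d\le32C/(d+1)$, there is $\cS\subseteq\cF$ with $|\cS|<p/4$ and $\tau(\cF\setminus\cS)\le k_0$. Hence $\tau(\cS)\ge k+2-k_0$.

Some point misses at most $k$ members of $\cS$. Among the missed members, choose a maximal matching of intersecting pairs. Let it have $t$ pairs, and let $a$ missed members remain unmatched. These $a$ sets are pairwise disjoint. We have
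\[
2t+a\le k
\qquad\text{and}\qquad
1+t+a\ge\tau(\cS)\ge k+2-k_0,
\]
and therefore $a\ge k+2-2k_0$.

Let $\cA$ consist of the unmatched sets if $a\ge1$, and of any one member of $\cF$ if $a=0$. Then $j=k+1-|\cA|$ satisfies $0\le j\le k$ and $j<2k_0$. By~\eqref{eq:budget}, every family $\cA\cup\cT$ with $\cT\subseteq\cF\setminus\cA$ and $|\cT|\le n+jd$ has at most $p$ members, so its deficiency is at most $k$. Lemma~\ref{lem:disjoint} now gives $\tau(\cF)\le k+1$, a contradiction.
\end{proof}

\section{Counterexample and sharpness}\label{sec:sharpness}

Theorems~\ref{thm:lower} and~\ref{thm:HD-sharp} both come from a permutohedron with rapidly decreasing coordinates. Stretching the coordinates in order to make convexity combinatorial is an idea of Bukh, Matou\v sek and Nivasch~\cite{bmn}. For $\ell$ of order $\sqrt d$, the resulting bound has the same form as that of Matou\v sek~\cite{matousek-lower}.

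\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Identify $\R^d$ with the hyperplane in $\R^D$ on which the coordinates add up to $1$. For a permutation $\pi$ of $\{1,\dots,D\}$, let $x^\pi$ be the point of this hyperplane whose $i$th coordinate is proportional to $(2D)^{-\pi(i)}$. Let $\mu$ be the uniform measure on these $D!$ points. Let $Z\subseteq\R^d$ be any set of at most $2^\ell$ points.

For $z\in Z$, let $I(z)$ be a set of $\lceil D/2\rceil$ indices at which $z$ has its largest coordinates. For any collection of these sets, some index lies in at least half of them. Choosing greedily, we find a set $H$ of at most $\ell+1$ indices that meets every $I(z)$. Fix $i(z)\in H\cap I(z)$, and define
\[
U_z=\{\pi:\ z_j>z_{i(z)}\text{ for every }j\text{ with }\pi(j)<\pi(i(z))\}.
\]
Let $K$ be the convex hull of the points $x^\pi$ with $\pi\notin\bigcup_{z\in Z}U_z$.

We first show that $K\cap Z=\varnothing$. Suppose that $z\in K\cap Z$, and put $i=i(z)$. By Carath\'eodory's theorem, $z=\sum_\pi\theta_\pi x^\pi$ is a convex combination of at most $D$ points with $\pi\notin U_z$. One of them satisfies $\theta_\pi x^\pi_i\ge z_i/D>0$. For every $j$ with $\pi(j)<\pi(i)$, we then have
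\[
z_j\ge\theta_\pi x^\pi_j\ge2D\,\theta_\pi x^\pi_i\ge2z_i>z_i.
\]
Thus $\pi\in U_z$, a contradiction.

It remains to estimate $\mu(K)$. Let $\pi$ be a uniformly random permutation. The probability that $\pi(i)\le\ell$ for some $i\in H$ is at most $\ell(\ell+1)/D$. For each $z$, at most $(D-1)/2$ indices $j$ satisfy $z_j>z_{i(z)}$. Hence
\[
\Pr\bigl(\pi\in U_z\text{ and }\pi(i(z))=t\bigr)\le\frac{2^{-(t-1)}}{D}
\qquad\text{for every }t\ge1.
\]
Summing over $t>\ell$ and over $z\in Z$, we obtain
\[
1-\mu(K)\le\frac{\ell(\ell+1)}{D}+2^\ell\cdot\frac{2^{1-\ell}}{D}=\frac{\ell^2+\ell+2}{D}.
\]
So $Z$ is not a weak net for $\mu$ at the stated threshold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HD-sharp}]
The hypothesis implies $\ell^2+\ell+2\le d$ and $q/p\le1-(\ell^2+\ell+2)/D$. Let $\mu$ be the measure constructed above, and let $\cF$ consist of the convex hulls of all subsets of $\supp\mu$ of measure at least $q/p$. The preceding proof gives $\tau(\cF)>2^\ell\ge p$. In particular, $|\cF|\ge p$. The measures of any $p$ members of $\cF$ add up to at least $q$, so some point lies in at least $q$ of them. Thus $\cF$ has the $(p,q)$-property, and $\HD_d(p,q)>p$.
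\end{proof}

\end{document}
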